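\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\newtheorem{Definition}{Definition}[section]
\newtheorem{Remark}{Remark}[section]
\newenvironment{pf}{\noindent{\bf Proof.} }{\hfill$\Box$\medskip}

\newcommand{\f}{\frac}
\newcommand{\p}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\ep}{\varepsilon}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vd}{\mathbf{d}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vB}{\mathbf{B}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\vY}{\mathbf{Y}}
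\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vph}{\boldsymbol{\varphi}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dx}{\,{\rm d}x}
\newcommand{\dt}{\,{\rm d}t}

\begin{document}

\title{\bf Global weak solutions to the 2D full compressible non-resistive MHD system with an in-plane magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
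\maketitle

\centerline{\bf Abstract}
\medskip

We study the viscous, heat-conducting, compressible magnetohydrodynamic system with zero resistivity on the two-dimensional torus. The magnetic field lies in the plane of motion, so that magnetic tension acts on the fluid, and no symmetry is imposed. For smooth data of any size, with non-constant velocity and almost everywhere non-zero field, we construct infinitely many global weak solutions in the energy class which conserve the total energy and have non-negative entropy production. They satisfy the full entropy inequality except on an arbitrarily short initial interval, where the viscous production carries a factor $1-\ep$. Consequently, a dense subset of the finite energy data gives rise to infinitely many global weak solutions in the exact sense of Feireisl and Novotn\'y. The proof combines an approximation scheme, which produces smooth global solutions up to a small positive definite stress, with a convex integration that replaces this stress by thin layers of magnetically confined gas.

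\tableofcontents

\section{Introduction}
\subsection{Background and governing equations}

Magnetohydrodynamics (MHD) describes a conducting fluid together with the magnetic field that it carries. In hot plasmas the resistivity is often neglected, and the field is then frozen into the fluid. For a viscous, heat-conducting gas moving in a plane which also contains the field, the equations in $(0,\infty)\times\Om$, $\Om=\mathbb{R}^2/\mathbb{Z}^2$, are
\begin{gather}
\p_t\vr+\Div(\vr\vu)=0,\label{m1}\\
\p_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\Div\bT=\Div\bS(\nabla\vu),\label{m2}\\
\p_t(\vr s)+\Div(\vr s\vu)+\Div\Big(\f{\mathbf q}{\vt}\Big)\geq\f1\vt\Big(\bS(\nabla\vu):\nabla\vu-\f{\mathbf q\cdot\nabla\vt}{\vt}\Big),\label{m3}\\
\p_t\vB+\Div(\vB\otimes\vu-\vu\otimes\vB)=0,\qquad\Div\vB=0,\label{m4}\\
\f{\rm d}{{\rm d}t}\cE(U)=0,\qquad\cE(U):=\int_\Om\Big(\f12\vr|\vu|^2+\vr e+\f12|\vB|^2\Big)\dx.\label{m5}
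\end{gather}
The unknown $U=(\vr,\vu,\vB,\vt)$ consists of the density, the velocity $\vu\in\mathbb R^2$, the magnetic field $\vB\in\mathbb R^2$ and the temperature. The pressure $p$, the internal energy $e$ and the entropy $s$ are functions of $(\vr,\vt)$, the heat flux is $\mathbf q=-\kappa(\vt)\nabla\vt$, and
\[
\bT=p\,\bI+\bM(\vB),\qquad\bM(\vB)=\tfrac12|\vB|^2\bI-\vB\otimes\vB,\qquad
\bS(\nabla\vu)=\mu(\nabla\vu+\nabla^t\vu-\Div\vu\,\bI)+\eta\Div\vu\,\bI .
\]

With positive resistivity, global weak solutions for large data were constructed by Ducomet and Feireisl \cite{DF} and by Hu and Wang \cite{HW}, using the compactness methods for compressible fluids presented in \cite{FN,Li}. Magnetic diffusion bounds $\nabla\vB$, and this is what allows them to pass to the limit in $\bM(\vB)$.

Without resistivity that bound is lost. Global smooth solutions close to a uniform field were obtained by Wu and Wu \cite{WW}, Tan and Wang \cite{TW}, Wu and Zhu \cite{WZ} and Zhu \cite{Z} for isentropic flows, and recently by Qiao et al.\ \cite{QSWX} for heat-conducting flows on the two-dimensional torus. Large data have been treated in one dimension, see Jiang and Zhang \cite{JZ}, and for planar flows with a \emph{vertical} field $(0,0,b)$. In the latter case Li and Sun constructed global weak solutions, first for isentropic fluids \cite{LS1} and then for the full system \cite{LS2}; see also \cite{LKS}. A vertical field has no tension. It satisfies a continuity equation and adds $b^2/2$ to the pressure, so that the two-fluid techniques of \cite{NP,VWY} apply. The paper \cite{LS2} closes by pointing out that existence for large data is open for general fields, in two as well as in three dimensions.

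A different source of weak solutions is the convex integration method of De Lellis and Sz\'ekelyhidi \cite{DS}. It was applied to inviscid heat-conducting gases by Chiodaroli et al.\ \cite{CFK} and to inviscid compressible MHD by Feireisl and Li \cite{FL}. For the Euler equations it yields admissible solutions for a dense set of data \cite{BM,CVY,SW}. Concentrated perturbations, as in Buckmaster and Vicol \cite{BV} and Modena and Sz\'ekelyhidi \cite{MS}, make it possible to include dissipation, and Li and Qu \cite{LQ} treated compressible MHD with fractional viscosity and resistivity. The viscous solutions of \cite{BV,LQ}, however, are not shown to satisfy $\nabla\vu\in L^2$ or an energy inequality.

This paper addresses the question of \cite{LS2} for the full two-dimensional system with an in-plane field. To our knowledge, the literature contains no global existence result for (\ref{m1})--(\ref{m5}) with large data and no symmetry.

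\subsection{Structural conditions}

We keep the equations of state of \cite{LS2}:
\begin{equation}\label{s1}
p=\vr^\gamma+\vr\vt+\f a3\vt^4,\qquad
e=\f{\vr^{\gamma-1}}{\gamma-1}+c_V\vt+a\f{\vt^4}{\vr},\qquad
s=\log\f{\vt^{c_V}}{\vr}+\f{4a}3\f{\vt^3}{\vr},
\end{equation}
with $a,c_V>0$. The viscosities are constant, $\kappa\in C^\infty([0,\infty))$, and
\begin{equation}\label{s2}
\gamma>\f32,\qquad\mu>0,\quad\eta\geq0,\qquad
0<\underline\kappa(1+\vt^\beta)\leq\kappa(\vt)\leq\overline\kappa(1+\vt^\beta)\ \text{ for some }\beta\geq4 .
\end{equation}

We write $\nu=\mu+\eta$, $D_t=\p_t+\vu\cdot\nabla$, $\bD\vu=\f12(\nabla\vu+\nabla^t\vu)$ with $(\nabla\vu)_{ij}=\p_ju_i$, and $\|\cdot\|_q$ for the norm of $L^q(\Om)$. Integrals without a specified domain are over $\Om$. The viscous form is
\begin{equation}\label{form}
\cA(\vv,\vph):=\int\bS(\nabla\vv):\nabla\vph=\int\big(\nu\Div\vv\Div\vph+\mu\curl\vv\curl\vph\big),
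\qquad\cA(\vv,\vv)\geq\mu\|\nabla\vv\|_2^2 .
\end{equation}

\section{Weak formulation and main result}

\subsection{Definition of weak solutions}

The following notion is that of \cite{DF,FN,LS2}, written for an in-plane field.

\begin{Definition}\label{def}
A global weak solution of (\ref{m1})--(\ref{m5}) with data $U_0=(\vr_0,\vu_0,\vB_0,\vt_0)$ is a quadruple $U$ with the following properties, the test functions being smooth and compactly supported in $[0,\infty)\times\Om$:
\begin{itemize}
\item regularity: $\vr\geq0$ and $\vt>0$ a.e., and for every $T<\infty$
\[
\vr\in L^\infty(0,T;L^\gamma),\quad\vB\in L^\infty(0,T;L^2),\quad\vt\in L^\infty(0,T;L^4),\quad\vu,\vt\in L^2(0,T;H^1);
\]
\item mass:
\begin{equation}\label{w1}
\int_0^\infty\!\!\int(\vr\p_t\varphi+\vr\vu\cdot\nabla\varphi)\dx\dt=-\int\vr_0\varphi(0);
\end{equation}
\item momentum:
\begin{equation}\label{w2}
\int_0^\infty\!\!\int\Big(\vr\vu\cdot\p_t\vph+\big(\vr\vu\otimes\vu+\bT-\bS(\nabla\vu)\big):\nabla\vph\Big)\dx\dt=-\int\vr_0\vu_0\cdot\vph(0);
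\end{equation}
\item induction: $\Div\vB=0$ and
\begin{equation}\label{w3}
\int_0^\infty\!\!\int\Big(\vB\cdot\p_t\vph+(\vB\otimes\vu-\vu\otimes\vB):\nabla\vph\Big)\dx\dt=-\int\vB_0\cdot\vph(0);
\end{equation}
\item total energy:
\begin{equation}\label{w4}
\cE(U(t))=\cE(U_0)\quad\text{for a.e. }t>0;
\end{equation}
\item entropy: for $\varphi\geq0$,
\begin{multline}\label{w5}
\int_0^\infty\!\!\int\Big[\vr s\,\p_t\varphi+\Big(\vr s\vu+\f{\mathbf q}\vt\Big)\cdot\nabla\varphi
+\f\varphi\vt\Big(\bS(\nabla\vu):\nabla\vu-\f{\mathbf q\cdot\nabla\vt}\vt\Big)\Big]\dx\dt\\
\leq-\int\vr_0s(\vr_0,\vt_0)\varphi(0).
\end{multline}
\end{itemize}
\end{Definition}

\subsection{Main result}

Our solutions are continuous in time with values in
\[
\mathcal X=L^\gamma(\Om)\times(C\cap H^1)(\Om;\mathbb R^2)\times L^2(\Om;\mathbb R^2)\times C^1(\Om).
\]

\begin{Theorem}\label{main}
Assume (\ref{s1})--(\ref{s2}). Let $U_0\in C^\infty(\Om)$ satisfy
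\begin{equation}\label{data}
\vr_0>0,\qquad\vt_0>0,\qquad\Div\vB_0=0,\qquad\vB_0\neq0\ \text{a.e.},\qquad\vu_0\ \text{is not constant},
\end{equation}
and let $\ep\in(0,1)$. Then there exist $\tau\in(0,\ep)$ and infinitely many $U\in C([0,\infty);\mathcal X)$ with $U(0)=U_0$, all equal on $[0,\tau]$, such that:
\begin{itemize}
\item[(i)] (\ref{w1})--(\ref{w4}) hold, and $\vr,\vt$ are bounded away from zero on bounded time intervals;
\item[(ii)] (\ref{w5}) holds with the term $\bS(\nabla\vu):\nabla\vu$ multiplied by $1-\ep$ for $t<\tau$ and unchanged for $t>\tau$;
\item[(iii)] $\|U(t)-U_0\|_{\mathcal X}<\ep$ for $0\leq t\leq\tau$.
\end{itemize}
\end{Theorem}

\begin{Corollary}\label{cor}
Assume (\ref{s1})--(\ref{s2}). The data which admit infinitely many global weak solutions in the sense of Definition \ref{def} are dense in the set of all finite energy data, for the strong topology of
$(\vr_0,\sqrt{\vr_0}\vu_0,\vB_0,\vt_0)\in L^\gamma\times L^2\times L^2\times L^4$.
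\end{Corollary}

\begin{pf}
Smooth data satisfying (\ref{data}) are dense, since a non-trivial trigonometric polynomial vanishes only on a null set. For such data, the functions $U(\tau+\cdot)$ are weak solutions in the sense of Definition \ref{def} with the common initial value $U(\tau)$. By (iii), this value is as close to $U_0$ as we wish.
\end{pf}

\begin{Remark}
The solutions of Theorem \ref{main} conserve energy exactly and have non-negative entropy production at all times. For a \emph{prescribed} smooth datum they miss Definition \ref{def} only by the factor $1-\ep$ on $(0,\tau)$. We do not know whether every smooth datum has a global solution without this factor.
\end{Remark}

The proof rests on the following observations.
\begin{itemize}
\item We solve (\ref{m1}) and (\ref{m4}) exactly and add a positive definite artificial stress $\sR$ to (\ref{m2}). Such stresses are dual to monotone vector fields, as shown by Cavalletti and Westdickenberg \cite{CW}; related dualities appear in \cite{CSW,EL}. A stress of total mass $\delta$, placed where the compression is strongest, bounds the time integral of the maximal compression rate by $C/\delta$. This bounds $\vr$ and $\vB$ from above.
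\item A positive stress cannot limit expansion, so this does not yet give smoothness. We therefore evaluate the Maxwell stress on a passively transported copy of the field during each of finitely many time steps. The error is not uniformly small, but it is dominated by the viscous stress of an additional velocity, proportional to the displacement since the beginning of the step.
\item We remove $\sR$ by composing the flow map with oscillating diffeomorphisms. Perturbations by volume-preserving diffeomorphisms were introduced for incompressible ideal MHD by Enciso et al.\ \cite{EPP}; see also Giardi and Sz\'ekelyhidi \cite{GS}. They cannot serve here, because in the plane $\tr\bT=2p$ does not contain the field. Instead we compress the gas into thin layers and confine it by the tension of folded field lines. Like a Mikado flow \cite{DaS}, each layer carries a stress along its own direction. For $\gamma>\f32$ the viscous dissipation needed to build the layers is arbitrarily small.
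\end{itemize}

Section \ref{sub} introduces subsolutions. Sections \ref{scheme}--\ref{first} construct a global subsolution with small stress. Sections \ref{lam}--\ref{limit} remove the stress and prove Theorem \ref{main}. Section \ref{concl} lists what remains open, and auxiliary facts are collected in the appendix.

\section{Existence of weak solutions}

\subsection{Subsolutions}\label{sub}

A \emph{state} on a time interval is a smooth $U$ with $\vr,\vt>0$ which solves (\ref{m1}) and (\ref{m4}). If $\vX$ is the flow of $\vu$ starting at time $t_*$, these two equations amount to $\Div\vB(t_*)=0$ and
\begin{equation}\label{lag}
\vr\circ\vX=\f{\vr(t_*)}{\det\nabla\vX},\qquad\vB\circ\vX=\f{\nabla\vX\,\vB(t_*)}{\det\nabla\vX}.
\end{equation}
Put
\[
\Theta=\int_0^\vt\kappa(z)\,{\rm d}z,\qquad\mathfrak c=c_V\vr+4a\vt^3,\qquad\varpi=\vr\vt+\f{4a}3\vt^4,\qquad e_T=c_V\vr\vt+a\vt^4 .
\]
Given $\alpha=\alpha(t)\in[0,1]$, the residual force and the residual heat of a state are
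\begin{equation}\label{res}
\vF=\vr D_t\vu+\Div\big(\bT-\bS(\nabla\vu)\big),\qquad
h_\alpha=\mathfrak cD_t\vt-\Delta\Theta-\alpha\,\bS(\nabla\vu):\nabla\vu+\varpi\Div\vu .
\end{equation}
Direct computation gives
\begin{gather}
\p_te_T+\Div(e_T\vu)-\Delta\Theta=\bS(\nabla\vu):\nabla\vu-\Big(\vr\vt+\f a3\vt^4\Big)\Div\vu+h_1,\label{th}\\
\p_t(\vr s)+\Div\Big(\vr s\vu+\f{\mathbf q}\vt\Big)=\f1\vt\Big(\alpha\,\bS(\nabla\vu):\nabla\vu+\f{\kappa|\nabla\vt|^2}\vt+h_\alpha\Big),\label{ent}\\
\f{\rm d}{{\rm d}t}\cE(U)=\int\vF\cdot\vu+\int h_\alpha-(1-\alpha)\cA(\vu,\vu).\label{en}
\end{gather}

\begin{Definition}
Fix $\cE_0=\cE(U_0)$ and a smooth function $\alpha$, and let $C_*=1+\f1{2(\gamma-1)}$. A \emph{subsolution} on an open time interval is a state $U$ with $\vB(t)\neq0$ a.e.\ for each $t$, together with a smooth symmetric matrix field $\sR$, such that
\begin{equation}\label{subs}
\vF+\Div\sR=0,\qquad\sR>0,\qquad h_\alpha>0,\qquad\cE(U(t))+C_*r(t)=\cE_0,\quad\text{where }r(t):=\int\tr\sR .
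\end{equation}
\end{Definition}

Let $\mathcal M$ be the set of smooth periodic vector fields $\vph$ with zero mean and $\bD\vph\geq-\bI$, and set
\[
\gn(\vF)=\sup_{\vph\in\mathcal M}\Big(-\int\vF\cdot\vph\Big).
\]
The functional $\gn$ is convex, and it is Lipschitz on $L^1$ by Lemma \ref{mono}. By Lemma \ref{dual}, a force with zero mean and $\gn(\vF)<r$ is balanced by a positive stress of total trace $r$.

\subsection{Approximation scheme}\label{scheme}

\begin{Lemma}\label{approx}
Let $U^0$ be smooth with $\vr^0,\vt^0>0$ and $\Div\vB^0=0$, and let $\delta\in(0,1)$. There is a continuous $U$ on $[0,1]\times\Om$ with $U(0)=U^0$, which is a state on each closed interval of a finite partition of $[0,1]$ and satisfies there
\begin{equation}\label{goal}
h_1>0,\qquad\int\vF=0,\qquad\gn(\vF)\leq5\delta,\qquad\cE(U(t))\leq\cE(U^0)+\delta .
\end{equation}
\end{Lemma}

We describe the construction here and verify (\ref{goal}) in Section \ref{unif}. Let $K[\vv]\geq0$ be the maximum over $\Om$ of the largest eigenvalue of $-\bD\vv$, and $K=K[\vu]$. Let $C_0$ be such that $|\bM(\vB)-\bM(\vB')|\leq C_0\max(|\vB|,|\vB'|)|\vB-\vB'|$, matrices being measured in the Frobenius norm. Set
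\[
M_0=7+\f2\delta\big(\cE(U^0)+1\big),\qquad m=\ee^{2M_0}\big(1+\|\vr^0\|_\infty+\|\vB^0\|_\infty\big),\qquad\Gamma=\f{C_0^2m^4}{2\nu\delta}.
\]
A small number $\sigma\in(0,1)$, depending only on $U^0$ and $\delta$, will be fixed in Section \ref{resid}. From the start we require $\Gamma(\ee^\sigma-1)\leq1$ and $(m+\f{4a}3)\sqrt\sigma\leq1$.

Step $i\geq0$ begins at a time $t_i$, $t_0=0$, from a smooth value $U^i$. Choose a smooth function $K_0(t)\geq0$ with
\[
K_0(t_i)\geq1+\|\nabla\vu^i\|_\infty,\qquad\int_{t_i}^1K_0\dt\leq2^{-i-1},
\]
and then a large integer $N$. Let $V_N$ be the space of vector-valued trigonometric polynomials of degree at most $N$ in each variable, $P_N$ the orthogonal projection onto it, and $\vz=\vu^i-P_N\vu^i$. Every $C^k$ norm of $\vz$ decays faster than any power of $N$.

Fix a smooth convex $f$ with $f=0$ on $(-\infty,0]$ and $f'=1$ on $[1,\infty)$. For $\vw\in V_N$ define
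\[
\Lambda=\f1N\log\Big(\f12\int\tr\ee^{-N\bD\vw}\Big),\qquad\Psi=\delta f(\Lambda-K_0),\qquad
\sR_0=\delta f'(\Lambda-K_0)\f{\ee^{-N\bD\vw}}{\int\tr\ee^{-N\bD\vw}} .
\]
Then $\sR_0\geq0$ and $\int\tr\sR_0\leq\delta$. The function $\log\tr\exp$ is convex on symmetric matrices, and $\log\int\exp$ is convex and increasing. Hence $\Psi$ is a convex, translation invariant functional of the matrix field $\bD\vw+K_0\bI$, with gradient $-\sR_0$.

The unknowns of the step are $\vw(t)\in V_N$, the flow $\vX$ and $\vt$, with initial values $P_N\vu^i$, the identity and $\vt^i$. With $\vv=\vw+\vz$, we impose
\[
\dot\vX(t,y)=\vv(t,\vX)+\Gamma(\vX-y).
\]
Writing $\vZ=\vX^{-1}$ and $\vxi=x-\vZ$, the velocity is thus
\begin{equation}\label{vel}
\vu=\vv+\Gamma\vxi,\qquad D_t\vxi=\vu,\qquad D_t\vu=\p_t\vw+\vu\cdot\nabla\vv+\Gamma\vu .
\end{equation}
The fields $\vr$ and $\vB$ are given by (\ref{lag}), that is, $\vr=(\vr^i\circ\vZ)\det\nabla\vZ$ and $\vB=(\operatorname{adj}\nabla\vZ)\tilde\vB$ with $\tilde\vB=\vB^i\circ\vZ$. Put
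\[
\tilde\bT=p(\vr,\vt)\bI+\bM(\tilde\vB),\qquad\vF_0=\vr D_t\vu+\Div\big(\tilde\bT-\bS(\nabla\vv)\big).
\]
The remaining two equations are
\begin{gather}
\int\vF_0\cdot\vph=\int\sR_0:\bD\vph\quad\text{for all }\vph\in V_N,\label{gal}\\
h_1=\sqrt\sigma\,\big(1+|\Div\vu|^2\big)^{1/2}.\label{heat}
\end{gather}
This system couples ordinary differential equations for $\vw$ and $\vX$ to a scalar quasilinear parabolic equation. It has a local smooth solution by the usual fixed point argument, see \cite[Section 3.4]{FN} and \cite{LSU}.

Let $W=-\int\sR_0:\bD\vw$. The step ends at the first time $t=t_{i+1}$ at which
\begin{equation}\label{stop}
t=1,\qquad\text{or}\qquad\int_{t_i}^t(1+K)\dt=\sigma,\qquad\text{or}\qquad\cE(U(t))+\int_0^tW\dt=\cE(U^0)+1 .
\end{equation}
In the second case a new step begins. We shall see that the third case does not occur.

\subsection{Uniform estimates}\label{unif}

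All estimates below hold up to the stopping time.

\subsubsection{Estimates common to all steps}\label{common}

Here $C$ depends only on $U^0$ and $\delta$. Clearly $\Lambda\leq K[\vw]$. Since $\bD\vw+K[\vw]\bI\geq0$ has mean $K[\vw]\bI$, we have $\|\bD\vw\|_1\leq CK[\vw]$, and so $\|\nabla\bD\vw\|_\infty\leq CN^3K[\vw]$. The largest eigenvalue of $-\bD\vw$ is therefore at least $K[\vw]/2$ on a disc of radius $N^{-3}/C$. This gives $K[\vw]\leq2\Lambda+1$ for large $N$.

By convexity, $W\geq\delta f'(\Lambda-K_0)\Lambda\geq0$, whence $\Lambda\leq1+K_0+W/\delta$. Two trajectories approach each other at a relative rate of at most $K$, so the operator norm of $\nabla\vZ$ is at most $\exp\int_{t_i}^tK\leq\ee^\sigma$. In particular $\Gamma\bD\vxi\geq-\bI$. Altogether $K\leq5+2K_0+2W/\delta$, and summing over the steps we get
\begin{equation}\label{sup}
\int_0^tK\dt\leq M_0,\qquad\vr,\ |\vB|,\ |\tilde\vB|\leq m .
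\end{equation}
Hence there are at most $1+(1+M_0)/\sigma$ steps. Moreover,
\begin{equation}\label{xi}
|\nabla\vxi|^2=|\nabla\vZ|^2-2\tr\nabla\vZ+2\leq2\big(\Div\vxi+\ee^{2\sigma}-1\big),\qquad\|\nabla\vxi\|_2\leq C\sqrt\sigma .
\end{equation}
Since $\nabla\vxi$ and $\int\vr\vxi$ are bounded, so is $\|\vxi\|_{W^{1,\infty}}$. Conservation of mass and $\vr\leq m$ give the Poincar\'e inequality $\|\vph\|_{H^1}\leq C(\|\nabla\vph\|_2+\|\sqrt\vr\vph\|_2)$.

The energy bounds $\|\vt\|_4$, and it bounds $\int\vr s$ from above. Integrating (\ref{ent}) and using $\kappa\geq\underline\kappa\vt^4$, we bound $\vt^2$ in $L^2_tH^1_x$. By Ladyzhenskaya's inequality, $\|\vt^4\|_2\leq C\|\vt^2\|_{H^1}$. The pressure term in (\ref{th}) can thus be absorbed by the viscous term after integration, and we obtain
\begin{equation}\label{g}
\int_0^tg\dt\leq C,\qquad\|\tilde\bT\|_2^2\leq Cg,\qquad\text{where }g:=1+K+\|\vu\|_{H^1}^2+\|\vt^2\|_{H^1}^2 .
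\end{equation}
Where $\vt\leq\sigma$ we have $h_1\geq\varpi|\Div\vu|$. The minimum principle gives $\vt\geq\min(\sigma,\min\vt^0)$.

For fixed $N$, (\ref{g}) bounds all space derivatives of $\vv$ in $L^2_tL^\infty_x$. So $\vX$ remains a smooth diffeomorphism, $\vr$ stays away from zero, and $\vw$ is bounded by the energy. Then $\vt$ is bounded by the maximum principle and smooth by parabolic regularity. The solution therefore exists up to the stopping time.

\subsubsection{Almost uniform-in-$N$ estimates}

\begin{Lemma}\label{F0}
On a given step, $\sup_t\|\vF_0\|_2\leq C(\log N)^C$, where $C$ may depend on $U^i$, $K_0$ and $\sigma$, but not on $N$.
\end{Lemma}

\begin{pf}
In this proof, constants and the symbol $\lesssim$ have the dependence just described, and time integrals are taken over the step.

\emph{Step 1: first order estimate.} Write
\[
\tilde\bT=p_1\bI+\Pi,\qquad p_1=\vr^\gamma+\Big(1-\f{c_V}3\Big)\vr\vt,\qquad\Pi=\f{e_T}3\bI+\bM(\tilde\vB).
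\]
Let $H_1,H_2$ be the primitives of $c_V\Theta$ and $4a\vt^3\Theta$ which vanish at $\vt=0$, and set
\[
P=\int\vr|\p_t\vw|^2,\qquad\mathcal B=\int\vr\big(|\nabla\log\vr|^2+|\nabla^2\vZ|^2\big),\qquad H=\int\big(\vr H_1(\vt)+H_2(\vt)\big),
\]
\[
\cY=\f12\cA(\vv,\vv)+\Psi-\int\Pi:\nabla\vw+\mathcal B+C_1(1+H).
\]
As $\|e_T\|_2^2\lesssim1+\int\vt^{\beta+5}\lesssim1+H$, we have, uniformly for large $C_1$,
\[
1+\|\vu\|_{H^1}^2+\|\vw\|_{H^1}^2+\|e_T\|_2^2+\mathcal B+H\lesssim\cY .
\]
Let $g_1=g+\|\vu\|_\infty^2+\|\vt\|_\infty^2$.

Convexity and translation invariance of $\Psi$ give $\int\sR_0:\bD(\vw(\cdot\pm x')-\vw)\geq0$ for every $x'$, hence $\int\sR_0:\bD\Delta\vw\geq0$. Testing (\ref{gal}) with $-\Delta\vw$ therefore yields
\begin{equation}\label{e1}
\|\nabla^2\vw\|_2^2\lesssim P+\|\nabla\Theta\|_2^2+\big(1+\|\vu\|_\infty^2+\|\vt\|_\infty^2\big)\cY .
\end{equation}

Next we test with $\p_t\vw$. No lower bound on $\vr$ is available, so we treat $p_1$ and $\Pi$ differently. For the first we use $\|\vr^{-1/2}\nabla p_1\|_2^2\lesssim g_1\mathcal B+\|\nabla\Theta\|_2^2$. For the second we integrate by parts in time. We have $|\p_t\bM(\tilde\vB)|\lesssim|\vu|$. From (\ref{th}) and $\|\nabla\vu\|_4^2+\|\nabla\vw\|_4^2\lesssim1+\|\nabla\vw\|_2\|\nabla^2\vw\|_2$ we get
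\[
\Big|\int\p_te_T\Div\vw\Big|\lesssim\Big(\|\nabla\Theta\|_2+\|\vu\|_\infty\|e_T\|_2+\|\nabla\vw\|_2^2+\|e_T\|_2\|\nabla\vw\|_2\Big)\|\nabla^2\vw\|_2+\cY .
\]
Since $\|\nabla\vw\|_2^2\lesssim g$, it follows that for every $\iota>0$
\begin{equation}\label{e2}
\f{\rm d}{{\rm d}t}\Big(\f12\cA(\vv,\vv)+\Psi-\int\Pi:\nabla\vw\Big)+\f P2\leq\iota\|\nabla^2\vw\|_2^2+C_\iota\big(\|\nabla\Theta\|_2^2+g_1\cY\big).
\end{equation}

Differentiating $D_t\log\vr=-\Div\vu$ and $D_t\vZ=0$, we find
\[
D_t\nabla\log\vr=-\nabla^t\vu\,\nabla\log\vr-\nabla\Div\vu,\qquad
D_t\p_{jk}\vZ=-\p_ju_l\,\p_{lk}\vZ-\p_ku_l\,\p_{jl}\vZ-\p_{jk}u_l\,\p_l\vZ .
\]
In the derivative of $\mathcal B$, the terms containing $\nabla\vu$ are quadratic forms of $-\bD\vu$, and so are at most $4K\mathcal B$. Since $|\nabla^2\vu|\leq|\nabla^2\vv|+\Gamma|\nabla^2\vZ|$, we obtain
\begin{equation}\label{e3}
\mathcal B'\leq\iota\|\nabla^2\vw\|_2^2+C_\iota g\cY .
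\end{equation}

Multiplying (\ref{heat}) by $\Theta$ gives
\[
H'+\|\nabla\Theta\|_2^2=\int\Theta\big(\bS(\nabla\vu):\nabla\vu+h_1\big)-\int(\varpi\Theta-H_2)\Div\vu .
\]
Here $0\leq\varpi\Theta-H_2\lesssim1+\vt^{\beta+5}$ and $-\Div\vu\leq2K$. Also $\|\Theta\|_{H^1}\lesssim1+\|\nabla\Theta\|_2$, because $\vt\lesssim1$ on half of $\Om$. By (\ref{log2}), with $\ell=\log(\ee+\|\vu\|_{W^{1,4}})$,
\begin{equation}\label{e4}
H'+\tfrac12\|\nabla\Theta\|_2^2\lesssim g\cY+\big(1+\|\nabla\vu\|_2^2\big)^2\ell .
\end{equation}

Add (\ref{e2}), (\ref{e3}) and $C_1$ times (\ref{e4}), and use (\ref{e1}), choosing first $\iota$ small and then $C_1$ large. Estimating $\|\vu\|_\infty$ by (\ref{log1}), we get for some $c_0>0$
\[
\cY'+2c_0\mathcal D\lesssim\big(g+\|\vt\|_\infty^2\big)\cY+\mathcal Z\ell,\qquad
\mathcal D=P+\|\nabla^2\vw\|_2^2+\|\nabla\Theta\|_2^2,\quad\mathcal Z=\big(1+\|\vu\|_{H^1}^2\big)\cY .
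\]
Now $\mathcal Z\lesssim\min(g\cY,\cY^2)$ and $\ell\lesssim\log(\ee+\cY)+\log(\ee+\mathcal D)$. If $\mathcal D$ exceeds a large multiple of $\mathcal Z^2$, then $\mathcal Z\log(\ee+\mathcal D)$ is absorbed by $c_0\mathcal D$. Otherwise $\log(\ee+\mathcal D)\lesssim\log(\ee+\cY)$. Thus
\[
\cY'+c_0\mathcal D\lesssim\big(g\log(\ee+\cY)+\|\vt\|_\infty^2\big)\cY .
\]
Gronwall's lemma for $\log(\ee+\cY+c_0\int_{t_i}^t\mathcal D)$ and (\ref{g}) show that $\cY_*=\ee+\sup\cY+\int\mathcal D\dt$ satisfies
\begin{equation}\label{e5}
\log\cY_*\lesssim1+\int\|\vt\|_\infty^2\dt\lesssim\log^{1/2}\Big(\ee+\int\|\Theta\|_{H^2}^2\dt\Big).
\end{equation}
For the second inequality we applied (\ref{log1}) to $\vt^2$, noting that $\|\vt^2\|_{W^{1,4}}\lesssim1+\|\Theta\|_{H^2}$, and then the Cauchy--Schwarz and Jensen inequalities in time.

\emph{Step 2: temperature.} Let $\mathcal L=\cY_*\log N$. By (\ref{log3}),
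\[
\sup_t\|\vu\|_\infty^2+\int\|\nabla\vu\|_\infty^2\dt\lesssim\mathcal L .
\]
At a spatial maximum of $\vt$ with $\vt\geq1$, equation (\ref{heat}) gives $\p_t\vt^4\lesssim1+\|\nabla\vu\|_\infty^2+K\vt^4$. Hence $\vt^4\lesssim\mathcal L$. Write (\ref{heat}) as
\[
\f{\mathfrak c}\kappa\,\p_t\Theta-\Delta\Theta=\bS(\nabla\vu):\nabla\vu-\varpi\Div\vu+h_1-\f{\mathfrak c}\kappa\,\vu\cdot\nabla\Theta .
\]
The two-sided bounds on $\vt$ give $\mathcal L^{-C}\lesssim\mathfrak c/\kappa\lesssim1$, and the right-hand side is $O(\mathcal L^C)$ in $L^2_{t,x}$. Testing with $\p_t\Theta$ and then using the equation, we find
\[
\sup_t\|\nabla\Theta\|_2^2+\int\big(\|\p_t\Theta\|_2^2+\|\Theta\|_{H^2}^2\big)\dt\lesssim\mathcal L^C .
\]
Then (\ref{e5}) reads $\log\cY_*\lesssim(\log\cY_*+\log\log N)^{1/2}$, so that $\cY_*\lesssim\log N$. All the quantities estimated so far are therefore $O_N$, where $O_N$ stands for a bound of the form $C(\log N)^C$.

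\emph{Step 3: acceleration.} Let $\mathbf G=\vu\cdot\nabla\vv+\Gamma\vu$. Differentiate (\ref{gal}) in time and test with $\p_t\vw$:
\begin{multline*}
\f{P'}2+\cA(\p_t\vw,\p_t\vw)=-\int\vr(\vu\cdot\nabla\p_t\vw)\cdot\p_t\vw-\int(\p_t\vr\,\mathbf G+\vr\,\p_t\mathbf G)\cdot\p_t\vw\\
+\int\p_t\tilde\bT:\nabla\p_t\vw+\int\p_t\sR_0:\bD\p_t\vw .
\end{multline*}
By Steps 1 and 2, (\ref{log3}) and $|\p_t\vxi|\lesssim|\vu|$,
\[
\|\p_t\vr\|_2+\|\mathbf G\|_2\leq O_N,\qquad\|\p_t\tilde\bT\|_2\leq O_N(1+\|\p_t\Theta\|_2),
\]
\[
\|\p_t\vw\|_\infty+\|\p_t\mathbf G\|_2\leq O_N\big(1+\sqrt P+\|\nabla\p_t\vw\|_2\big).
\]
Convexity of $\Psi$ gives $\int\p_t\sR_0:(\bD\p_t\vw+K_0'\bI)\leq0$. Hence
\[
P'\leq O_N\big(1+P+\|\p_t\Theta\|_2^2\big)-2K_0'\f{\rm d}{{\rm d}t}\int\tr\sR_0 .
\]
The time integral of the first term is $O_N$. That of the second is bounded, as an integration by parts shows. The choice of $K_0(t_i)$ ensures $\sR_0(t_i)=0$, so that $P(t_i)\lesssim1$. Thus $\sup P\leq O_N$. By (\ref{e1}) also $\sup\|\nabla^2\vw\|_2\leq O_N$, and each term of $\vF_0$ is $O_N$ in $L^2$.
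\end{pf}

\subsubsection{The residual force and the energy}\label{resid}

We now finish the proof of Lemma \ref{approx}. Again $C$ depends only on $U^0$ and $\delta$. We have
\begin{equation}\label{split}
\vF=\vF_0-\Gamma\Div\bS(\nabla\vxi)+\Div\big(\bM(\vB)-\bM(\tilde\vB)\big).
\end{equation}
Constants belong to $V_N$, so $\int\vF=0$.

Let $\vph\in\mathcal M$, and let $\vph_N\in\mathcal M\cap V_N$ be its Fej\'er mean. By (\ref{gal}) and Lemmas \ref{F0} and \ref{mono}, for $N$ large, independently of $\vph$,
\[
\int\vF_0\cdot\vph=\int\sR_0:\bD\vph_N+\int\vF_0\cdot(\vph-\vph_N)\geq-2\delta .
\]
Next, $|\vB-\tilde\vB|\leq m|\nabla\vxi|$. By Young's inequality, (\ref{xi}) and the choice of $\Gamma$,
\[
|\bM(\vB)-\bM(\tilde\vB)|\leq C_0m^2|\nabla\vxi|\leq\delta+\Gamma\nu\big(\Div\vxi+\ee^{2\sigma}-1\big).
\]
The matrix $\bD\vph+\bI$ is non-negative, so its norm is at most its trace $\Div\vph+2$. Since $\bM$ is trace-free,
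\[
\int\big(\bM(\vB)-\bM(\tilde\vB)\big):\bD\vph\leq2\delta+C\sigma+\Gamma\nu\int\Div\vxi\Div\vph .
\]
By (\ref{form}), the last term cancels against the first part of $\Gamma\cA(\vxi,\vph)$. The other part, $\Gamma\mu\int\curl\vxi\curl\vph$, is $O(\sqrt\sigma)$ by (\ref{xi}) and Lemma \ref{mono}. Hence $\gn(\vF)\leq4\delta+C\sqrt\sigma\leq5\delta$ for small $\sigma$.

We turn to the energy. Insert (\ref{split}) and $\vu=\vw+\vz+\Gamma\vxi$ in (\ref{en}). Using (\ref{gal}), (\ref{heat}), (\ref{xi}) and (\ref{g}), we get
\begin{equation}\label{en2}
\f{\rm d}{{\rm d}t}\cE(U)+W\leq\|\vF_0\|_2\|\vz\|_2+\Gamma\int\vr D_t\vu\cdot\vxi+C\sqrt\sigma\,g .
\end{equation}
In Lagrangian coordinates,
\[
\int_{t_i}^t\!\int\vr D_t\vu\cdot\vxi\dx\dt'=\int_{t_i}^tI(t')\dt',\qquad
I(t')=\int\vr^i\,\dot\vX(t')\cdot\big(\dot\vX(t)-\dot\vX(t')\big)\,{\rm d}y .
\]
Fix $t'$ and let $\vph=P_j\vu(t')$ with $j=\lceil\sigma^{-1/4}\rceil\leq N$. Replacing the first factor $\dot\vX(t')$ by $\vph(\vX(t'))$ changes $I(t')$ by at most $Cj^{-1}\|\nabla\vu(t')\|_2$. What remains is
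\[
\Big[\int\vr\vu\cdot\vph\Big]_{t'}^t+\int\vr^i\big(\vph(\vX(t'))-\vph(\vX(t))\big)\cdot\dot\vX(t)\,{\rm d}y .
\]
By (\ref{gal}), the first term equals $\int_{t'}^t\int(\vr\vu\otimes\vu+\tilde\bT-\bS(\nabla\vv)+\sR_0):\nabla\vph$. Since $t-t'\leq\sigma$, both terms are bounded by $C\sqrt\sigma\|\nabla\vph\|_\infty\leq C\sqrt\sigma j\|\nabla\vu(t')\|_2$. Thus $|I|\leq C\sigma^{1/4}g$.

In step $i$ take $N$ so large that also $\|\vF_0\|_2\|\vz\|_2\leq\delta/2$. Integrating (\ref{en2}) over the steps and using (\ref{g}), we obtain
\[
\cE(U(t))+\int_0^tW\dt\leq\cE(U^0)+\f\delta2+C\sigma^{1/4}\leq\cE(U^0)+\delta
\]
for small $\sigma$. So the third case of (\ref{stop}) never occurs, and $t=1$ is reached in finitely many steps. Lemma \ref{approx} is proved. \hfill$\Box$

\subsection{A global subsolution}\label{first}

\begin{Lemma}\label{start}
Let $U_0$ and $\ep$ be as in Theorem \ref{main}, and let $\ep'>0$. There exist $\tau\in(0,\ep)$, a smooth $\alpha$ with $1-\ep\leq\alpha\leq1$ and $\alpha=1$ on $[\tau,\infty)$, and a subsolution on $(0,\infty)$, such that $U(t)\to U_0$ in $\mathcal X$ and $r(t)\to0$ as $t\to0$, and
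\[
\|U(t)-U_0\|_{\mathcal X}+r(t)<\ep'\quad\text{for }0<t\leq\tau .
\]
\end{Lemma}

\begin{pf}
Let $h_0=\f\ep2\cA(\vu_0,\vu_0)$, which is positive by (\ref{data}). The equations (\ref{m1}), (\ref{m4}), $\vF=0$ and $h_{1-\ep}=h_0$ form a symmetric hyperbolic--parabolic system. For smooth data with $\vr_0,\vt_0>0$ it has a smooth solution on a short interval $[0,t_*]$, see \cite{Ka,VH}. Define
\[
r(t)=\big(\cE_0-\cE(U(t))\big)/C_* .
\]
By (\ref{en}), $C_*r'(0)=h_0>0$. We may thus take $t_*<\ep$ so small that $r>0$ and $\|U-U_0\|_{\mathcal X}+r<\ep'$ on $(0,t_*]$.

Choose $\delta\in(0,1)$ with $(5C_*+2)\delta<C_*r(t_*)$. Continue $U$ by applying Lemma \ref{approx} on $[t_*+j,t_*+j+1]$ with parameter $2^{-j}\delta$, for $j=0,1,\dots$. Take $\tau\in(t_*,\ep)$ so close to $t_*$ that the required smallness persists on $(0,\tau]$, and let $\alpha$ increase from $1-\ep$ to $1$ on $[t_*,\tau]$. Since $h_\alpha\geq h_1$, we have for all $t>0$
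\begin{equation}\label{open}
\int\vF=0,\qquad\gn(\vF)<r,\qquad h_\alpha>0 .
\end{equation}
At the junction times, which form a discrete set, this holds for both one-sided limits.

It remains to smooth the junctions. The flow $\vX$ is $C^1$ in time and $\vt$ is continuous, with values in $C^\infty(\Om)$. Near a junction, mollify both in time with an even kernel, glue them to the original functions by a cutoff in time, and define $\vr,\vB$ by (\ref{lag}). The function $\int\vr_0\vX\,{\rm d}y$ is affine in $t$ and so is unchanged; hence $\int\vF=0$ persists. Take first the support of the cutoff small, and then the width of the kernel. Then $U$ changes arbitrarily little in every $C^k(\Om)$, while the new $\ddot\vX$ and $\p_t\vt$ are arbitrarily close to convex combinations of their one-sided limits. The residuals are affine in these two quantities, and $\gn$ is convex and continuous. Thus (\ref{open}) persists, and Lemma \ref{dual} provides $\sR$. Finally, $\vB(t)\neq0$ a.e.\ by (\ref{lag}).
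\end{pf}

\subsection{Laminates}\label{lam}

Let $U$ be a state and $\sR$ a smooth symmetric field with $\vF+\Div\sR=0$. No sign is assumed for $\sR$ or $h_\alpha$ in this section. Let $\phi$ be smooth on an open set $\mathcal Q$ of space-time, with $D_t\phi=0$ and $\nabla\phi\neq0$, and let $\ve=\nabla^\perp\phi/|\nabla\phi|$.

Consider a vector $\va$ and scalars $z,\tilde z$, which are smooth functions of $(t,x,s_1)$, are $1$-periodic in $s_1$, and vanish for $(t,x)$ outside a compact subset of $\mathcal Q$. The mean in $s_1$ is denoted by $\av{\cdot}$, and $D_t$ acts at fixed $s_1$. Assume
\[
\av\va=0,\qquad J:=1+\va\cdot\nabla\phi>0 .
\]
With $\vd=D_t\va-\nabla\vu\,\va$, define
\begin{equation}\label{sharp}
\begin{aligned}
&\vr^\sharp=\f\vr J,\qquad\vB^\sharp=\f{\vB+(\vB\cdot\nabla\phi)\va}J,\qquad\bL=\f{\vd\otimes\nabla\phi}J,\\
&\sR^\sharp=\sR+\big(z-\av{Jz}\big)\ve\otimes\ve-\big(\bT(\vr^\sharp,\vB^\sharp,\vt)-\bT(\vr,\vB,\vt)\big)+\bS(\bL),\\
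&h^\sharp=h_\alpha+\tilde z-\av{J\tilde z}-\alpha\av{J\,\bS(\bL):\bL}+\vr\vt\av{D_t\log J}.
\end{aligned}
\end{equation}
If $D_t\chi=0$, then $D_t\nabla\chi=-\nabla^t\vu\nabla\chi$, and so
\begin{equation}\label{dchi}
\vd\cdot\nabla\chi=D_t(\va\cdot\nabla\chi);\qquad\text{in particular }\tr\bL=D_t\log J .
\end{equation}

\begin{Lemma}\label{laminate}
For large $\lambda$ there are diffeomorphisms $\vY(t)$ of $\Om$, a state $U'$ with flow $\vY\circ\vX$, and a smooth symmetric $\sR'$ with $\vF'+\Div\sR'=0$. They coincide with the identity, $U$ and $\sR$ outside the time projection of the supports of $\va,z,\tilde z$. As $\lambda\to\infty$, the quantities
\[
\vY-x,\qquad\vu'-\vu,\qquad\vt'-\vt,\qquad\nabla(\vt'-\vt),
\]
\[
(\vr',\vB',\nabla\vu',\sR',h_\alpha')\circ\vY-(\vr^\sharp,\vB^\sharp,\nabla\vu+\bL,\sR^\sharp,h^\sharp)\big|_{s_1=\lambda\phi}
\]
tend to zero uniformly. Moreover, let $G(t,x,s_1)$ be continuous, periodic in $s_1$, and independent of $s_1$ outside a compact subset of $\mathcal Q$. Then, locally uniformly in $t$,
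\begin{equation}\label{weak}
G(t,\cdot,\lambda\phi)\circ\vY^{-1}\to\av{JG}\quad\text{weakly-$*$ in }L^\infty(\Om).
\end{equation}
\end{Lemma}

\begin{pf}
\emph{Kinematics.} Let $\mathbf A$ be the primitive of $\va$ in $s_1$ with zero mean, and
\[
\vY=x+\lambda^{-1}\big(\mathbf A(t,x,\lambda\phi)-\overline{\mathbf A}(t)\big),\qquad\overline{\mathbf A}=\int\vr\,\mathbf A(t,x,\lambda\phi)\Big/\int\vr .
\]
Then $\nabla\vY=\bI+\va\otimes\nabla\phi+O(\lambda^{-1})$ and $\det\nabla\vY=J+O(\lambda^{-1})>0$. A local diffeomorphism of the torus which is homotopic to the identity is a diffeomorphism. Put
\[
\vu'\circ\vY=D_t\vY,\qquad\vr'\circ\vY=\f\vr{\det\nabla\vY},\qquad\vB'\circ\vY=\f{\nabla\vY\,\vB}{\det\nabla\vY}.
\]
By (\ref{lag}), these fields solve (\ref{m1}) and (\ref{m4}). Because $D_t\phi=0$,
\[
\vu'\circ\vY=\vu+O(\lambda^{-1}),\qquad(D_t'\vu')\circ\vY=D_t^2\vY=D_t\vu+O(\lambda^{-1}),
\]
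\[
\nabla\vu'\circ\vY=(\nabla\vu+D_t\va\otimes\nabla\phi)\Big(\bI-\f{\va\otimes\nabla\phi}J\Big)+O(\lambda^{-1})=\nabla\vu+\bL+O(\lambda^{-1}).
\]
The choice of $\overline{\mathbf A}$ gives $\int\vr'\vu'=\int\vr\vu$. Statement (\ref{weak}) follows from a change of variables and the Riemann--Lebesgue lemma, as $\nabla\phi\neq0$.

\emph{Momentum.} Let $\Sigma=\bT-\bS(\nabla\vu)+\sR$, and define $\Sigma'$ by
\[
\Sigma'\circ\vY=\Sigma+\big(z-\av{Jz}\big)\ve\otimes\ve\quad\text{at }s_1=\lambda\phi .
\]
The only term in $(\Div\Sigma')\circ\vY$ with a factor $\lambda$ is $\lambda\,\p_{s_1}z\,\big(\nabla\phi\cdot(\nabla\vY)^{-1}\ve\big)\ve$. It is bounded, since $(\nabla\vY)^{-1}\ve=\ve+O(\lambda^{-1})$. So $\mathbf f=\vr'D_t'\vu'+\Div\Sigma'$ is bounded and has zero mean. By (\ref{weak}) it converges weakly to $\vr D_t\vu+\Div\Sigma=0$, uniformly in $t$. The operator $\mathcal R$ of Section \ref{appdual} is compact from $L^\infty$ to $C$, hence $\mathcal R\mathbf f\to0$ uniformly. Take $\sR'=\Sigma'-\bT'+\bS(\nabla\vu')-\mathcal R\mathbf f$.

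\emph{Temperature.} Let $\hat h$ be the expression for $h_\alpha$ in (\ref{res}), with $\vr$ and $\nabla\vu$ replaced by $\vr^\sharp$ and $\nabla\vu+\bL$. From $\av J=1$, $\av{J\bL}=0$ and (\ref{dchi}) we find $\av{J\hat h}=\av{Jh^\sharp}$. Therefore
\[
\kappa(\vt)|\nabla\phi|^2\,\p_{s_1}\big(J^{-1}\p_{s_1}\Upsilon\big)=J(\hat h-h^\sharp)
\]
has a smooth periodic solution $\Upsilon$ with zero mean, compactly supported in $\mathcal Q$. Set
\[
\vt'=\vt+\lambda^{-2}\Upsilon(t,\cdot,\lambda\phi)\circ\vY^{-1}.
\]
Then $\vt'-\vt$ and its first derivatives in $(t,x)$ are $O(\lambda^{-1})$. Since $(\nabla\vY)^{-t}\nabla\phi=\nabla\phi/J+O(\lambda^{-1})$, where the error has bounded first derivatives,
\[
\big(\Delta(\vt'-\vt)\big)\circ\vY=|\nabla\phi|^2J^{-1}\p_{s_1}\big(J^{-1}\p_{s_1}\Upsilon\big)+O(\lambda^{-1}).
\]
Hence $h_\alpha'\circ\vY=\hat h-(\hat h-h^\sharp)+O(\lambda^{-1})$.
\end{pf}

\subsection{Magnetically confined layers}\label{layers}

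\begin{Lemma}\label{step}
Let $(U,\sR)$ be a subsolution. Let $I$ be a compact interval, and $I'\supset I$ an open interval with compact closure in the time interval of the subsolution. For every $\iota>0$ there is a subsolution $(U',\sR')$, equal to $(U,\sR)$ for $t\notin I'$, such that for all $t$
\begin{gather}
r'\leq2r,\qquad r'\leq\tfrac{399}{400}\,r\ \text{ if }t\in I,\qquad\|\vr'-\vr\|_\gamma^\gamma+\|\vB'-\vB\|_2^2\leq3r,\label{p1}\\
\|\vu'-\vu\|_{C\cap H^1}+\|\vt'-\vt\|_{C^1}+\|(\vr'-\vr,\vB'-\vB)\|_{H^{-1}}\leq\iota,\qquad\vr'\geq\vr-\iota.\label{p2}
\end{gather}
Here $r'=\int\tr\sR'$.
\end{Lemma}

\begin{pf}
\emph{Step 1: cells.} Let $r_0>0$ be such that $\sR\geq4r_0\bI$ on $I'\times\Om$. We use a staggered grid, as in \cite{DS}. Divide $\Om$ into a chessboard of squares of side $d$. A cell $Q$ is the product of an interval $(jd,(j+1)d)$ with an open white square, or of an interval $((j-\f12)d,(j+\f12)d)$ with an open black square. Let $Q^-$ be the concentric cube of side $\f34d$, and $\sR_Q$ the value of $\sR$ at the centre. At each time there is a colour all of whose squares carry a slice of some $Q^-$.

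We keep the cells which meet $I\times\Om$ and on which $|\vB|\geq b_0$. The measure of $\{|\vB(t)|\leq2b_0\}$ is upper semicontinuous in $t$ and decreases to zero with $b_0$. By Dini's argument it does so uniformly on $I$. Taking $b_0$ and then $d$ small, the closures of the kept cells lie in $I'\times\Om$, and
\begin{equation}\label{cover}
\sum_{Q:\ Q^-\text{ meets }\{t\}\times\Om}d^2\tr\sR_Q\geq\f13r(t)\qquad(t\in I).
\end{equation}

Let $m_Q\geq\f14\tr\sR_Q$ be half the largest eigenvalue of $\sR_Q$. Choose a unit vector $\vn_Q$ almost perpendicular to a corresponding eigenvector, such that $|\vB\cdot\vn_Q|$ at the centre is bounded below independently of $Q$ and $d$. Let $\phi$ solve $D_t\phi=0$, with $\phi=\vn_Q\cdot x$ at the central time of $Q$. Put $\vn=\nabla\phi/|\nabla\phi|$ and $\ve=\vn^\perp$; subscripts $n$ and $e$ denote components in this frame. If $\vn_Q$ is close enough to the perpendicular direction and $d$ is small, then on $\overline Q$
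\begin{equation}\label{room}
\sR-m_Q\,\ve\otimes\ve\geq r_0\bI,\qquad B_n\neq0,\qquad\max_Q\vr^\gamma\leq2\min_Q\vr^\gamma .
\end{equation}
By (\ref{m4}), $\vB=\nabla^\perp\psi$ on $Q$ for some $\psi$ with $D_t\psi=0$. As $|\ve\cdot\nabla\psi|=|B_n|$, the vectors $\nabla\phi$ and $\nabla\psi$ are independent.

Choose $\zeta_0,\dots,\zeta_3\in C_c^\infty(Q\times(-1,1);[0,1])$ with $\zeta_0=1$ on $Q^-\times[-\f12,\f12]$ and $\zeta_{j+1}=1$ on $\supp\zeta_j$. All these objects are now fixed, and constants may depend on them. We work in all the kept cells simultaneously. For a large parameter $L$ set
\[
l=\f{m_Q\,L^{1-\gamma}}{18\max_Q\vr^\gamma},\qquad\omega=L^{-1/4},\qquad\chi=\psi+\omega\phi .
\]
The $\zeta_j$ are evaluated at $(t,x,s_1/l)$ for $|s_1|\leq\f12$ and extended periodically. We call $\{|s_1|<l\}$ the \emph{layer}. Define
\begin{gather*}
c=L^{\zeta_0},\qquad p_*=\zeta_1^2(c\vr)^\gamma,\qquad\Phi=(c+\omega^2c^2)\log^2L,\qquad
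\overline G=\big(8(c\vr)^\gamma+\Phi\big)^{1/2},\qquad G=\zeta_1\overline G,\\
V=\Big(1+\f{\overline G}{\omega c}\Big)\log L,\qquad E=\zeta_3(\Phi+V^2)\log L .
\end{gather*}
Here $c$ will be the compression ratio, $G$ the amplitude of the confining field, and $E$ a majorant for the errors. Since $1\leq c\leq L$ and $\gamma>\f32$,
\begin{equation}\label{small}
\av{E/c}\leq Cl\log^5L\,\max_{1\leq c\leq L}\big(\omega^2c+\omega^{-2}(1+c^{\gamma-3})\big)\leq C\big(L^{\f32-\gamma}+L^{-\f32}\big)\log^5L\to0 .
\end{equation}
By the choice of $l$,
\begin{equation}\label{load}
\av{p_*/c}\leq\f{m_Q}9\ \text{ on }Q,\qquad\av{p_*/c}\geq\f{m_Q}{36}\ \text{ on }Q^- .
\end{equation}

We apply Lemma \ref{laminate} twice, with frequencies $\lambda_1$ and $\lambda_2$. The symbol $o(1)$ refers to the iterated limit $\lambda_2\to\infty$, then $\lambda_1\to\infty$, then $L\to\infty$, and is uniform in all variables.

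\emph{Step 2: compression.} Define $\va_0$ by
\[
\va_0\cdot\nabla\phi=\f1c-1,\qquad\va_0\cdot\nabla\chi=\f{\zeta_2\,\vn\cdot\nabla\chi}{c\,|\nabla\phi|}.
\]
Let $\va=\va_0-\av{\va_0}\zeta_*(s_1)$, where $\zeta_*$ is a fixed periodic function of mean one, supported in $(\f14,\f12)+\mathbb Z$. Apply Lemma \ref{laminate} with the phase $\phi$, this $\va$, and
\[
z=z_1:=9p_*+E,\qquad\tilde z=E .
\]
Denote the resulting state by $U_1$, the diffeomorphism by $\vY_1$, and the matrix $\bL$ by $\bL_1$.

Outside the layer, $\va$ and $D_t\va$ are $O(l\log L)$, so that $\vr^\sharp-\vr$, $\vB^\sharp-\vB$ and $\bL_1$ are $o(1)$. In the layer, $J=1/c$, $\vr^\sharp=c\vr$ and $B_n^\sharp=B_n$. There, by (\ref{dchi}), $\bL_1$ vanishes off $\supp\zeta_2$, and
\begin{equation}\label{L1}
|\bL_1|\leq C\log L,\qquad\bS(\bL_1)_{nn}=-\nu D_t\log c .
\end{equation}
The function $\chi_1=\chi\circ\vY_1^{-1}$ is transported by $\vu_1$. In the layer, $\nabla\chi_1\circ\vY_1=\vk+O(\lambda_1^{-1})$ with
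\[
\vk=\nabla\chi-J^{-1}(\va\cdot\nabla\chi)\nabla\phi=\nabla\chi-\zeta_2(\vn\cdot\nabla\chi)\vn .
\]
We have $\vB^\sharp\cdot\vk=c\,\vB\cdot\nabla\chi=\omega c\,\vB\cdot\nabla\phi$. Solving for the tangential component gives
\begin{equation}\label{Be}
B_e^\sharp=(1-\zeta_2)B_e\pm\omega(c-1+\zeta_2)|\nabla\phi| .
\end{equation}
On $\supp\zeta_1$ the vector $\vk=(\ve\cdot\nabla\psi)\ve$ is tangential.

\emph{Step 3: folding the field lines.} Define the scalar $A(t,x,s_1)$, supported in $\supp\zeta_1$, by $(\vB^\sharp\cdot\vk)A\,\vk^\perp=G\vn$. Then $|A|\leq C\overline G/(\omega c)$ and $|D_tA|\leq CV$. Apply Lemma \ref{laminate} to $U_1$, with the phase $\chi_1$, a new fast variable $s_2$, and
\[
\va_2=A\cos(2\pi s_2)\nabla^\perp\chi_1,\qquad z=z_2:=-B_nG\cos(2\pi s_2)-\tfrac14G^2\cos(4\pi s_2),\qquad\tilde z=0 .
\]
Here $A$ and $z_2$ are evaluated at $s_1=\lambda_1\phi$ and composed with $\vY_1^{-1}$. The Jacobian factor of this laminate is $1$. Since $\nabla^\perp\chi_1$ solves the induction equation with velocity $\vu_1$, its matrix $\bL$ equals, up to $o(1)$,
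\[
\bL_2=\big(D_tA-A\tr(\nabla\vu+\bL_1)\big)\cos(2\pi s_2)\,\vk^\perp\otimes\vk,\qquad|\bL_2|\leq CV,\qquad\bS(\bL_2)_{nn}=0 .
\]

Let $(U',\sR')$ be the outcome, and $\vY_2$ the second diffeomorphism. After composition with $\vY_2\circ\vY_1$, and up to $o(1)$, the new quantities are the following functions of $(t,x,s_1,s_2)$:
\begin{equation}\label{prof}
\begin{gathered}
\vr'=\vr^\sharp,\qquad\vB'=\vB^\sharp+G\cos(2\pi s_2)\vn,\qquad\nabla\vu'=\nabla\vu+\bL_1+\bL_2,\\
\sR'=\sR-\av{Jz_1}\ve\otimes\ve+\Xi,\qquad\Xi:=z_1\ve\otimes\ve+z_2\vn\otimes\vn-(\bT'-\bT)+\bS(\bL_1+\bL_2).
\end{gathered}
\end{equation}

\emph{Step 4: positivity.} Outside the layer, $\Xi=o(1)$. In the layer and off $\supp\zeta_2$, $\Xi=E\,\ve\otimes\ve\geq0$. Consider now a point of $\supp\zeta_2$, where $\zeta_3=1$. The pressure increment $p'-p=(c^\gamma-1)\vr^\gamma+(c-1)\vr\vt$ vanishes off $\supp\zeta_0$ and is at most $p_*+Cc$. Recall that $\bM_{ee}=-\bM_{nn}=\f12(B_n^2-B_e^2)$ and $\bM_{en}=-B_eB_n$. By the choice of $z_2$ and (\ref{L1}),
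\[
\Xi_{nn}=\tfrac14G^2-(p'-p)-\tfrac12\big((B_e^\sharp)^2-B_e^2\big)-\nu D_t\log c .
\]
On $\supp\zeta_0$ we have $\f18G^2=p_*+\f18\Phi$, which for large $L$ dominates the last three terms. Off $\supp\zeta_0$ we have $c=1$, and $|B_e^\sharp|\leq|B_e|+C\omega$ by (\ref{Be}). In both cases
\[
\Xi_{nn}\geq\tfrac18G^2-C\omega .
\]
Since $G^2\leq8p_*+\Phi$,
\[
\Xi_{ee}\geq9p_*+E-(p_*+Cc)-(G^2+C)-CV\geq\tfrac12E .
\]
Finally, by (\ref{Be}),
\[
\Xi_{en}^2\leq C(1+\omega c)^2(1+G^2)+CV^2\leq\f C{\log L}\,E\,(1+G^2).
\]
Hence $\Xi+\f{r_0}2\vn\otimes\vn\geq0$ for large $L$. By (\ref{small}) and (\ref{load}), $\av{Jz_1}\leq m_Q+o(1)$. Together with (\ref{room}) this gives
\begin{equation}\label{pos}
\sR'\geq\big(\tfrac12r_0-o(1)\big)\bI\quad\text{on }I'\times\Om .
\end{equation}

For the heat residual we use (\ref{sharp}). The three averages belonging to the first laminate are $o(1)$, by (\ref{small}) and (\ref{L1}). The second laminate lowers $h_\alpha$ by at most $CV^2$, and only on $\supp\zeta_1$, where this loss is covered by $\tilde z=E$. So $h_\alpha'\geq h_\alpha-o(1)>0$ on $I'\times\Om$.

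\emph{Step 5: integrals.} By (\ref{weak}), space integrals are computed, up to $o(1)$, by averaging (\ref{prof}) in $s_2$, and then in $s_1$ with the weight $J$. Let
\[
\mathfrak M(t)=\int\av{Jp_*}\dx .
\]
The terms $z_1-\av{Jz_1}$, $z_2$, $\bL_1$ and $\bL_2$ have zero average, and $\tr\bT=2p$. The average of $\vr'$ is $\vr$, so the kinetic and thermal energies change by $o(1)$. The average of $(\vr')^\gamma-\vr^\gamma$ is $\av{Jp_*}+o(1)$, and that of $\f12(|\vB'|^2-|\vB|^2)$ is $\f14\av{JG^2}+o(1)=2\av{Jp_*}+o(1)$. In each case the remainder in the layer is controlled by (\ref{small}). Thus
\[
r'=r-2\mathfrak M+o(1),\qquad\cE(U')=\cE(U)+\Big(2+\f1{\gamma-1}\Big)\mathfrak M+o(1).
\]
So $\cE(U')+C_*r'=\cE_0+o(1)$, with exact equality outside $I'$. We restore the equality by adding to $\sR'$ a smooth $o(1)$ function of time multiplied by $\bI$. By (\ref{pos}), the result is a subsolution.

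In the same way,
\[
\|\vr'-\vr\|_\gamma^\gamma+\|\vB'-\vB\|_2^2\leq5\mathfrak M+o(1),\qquad\|\nabla(\vu'-\vu)\|_2^2\leq C\int\av{JE}+o(1)=o(1).
\]
Since $r'>0$, we have $2\mathfrak M\leq r+o(1)$. For $t\in I$, (\ref{cover}) and (\ref{load}) give
\[
\mathfrak M\geq\f9{16}\cdot\f1{36}\cdot\f14\cdot\f r3=\f r{768}.
\]
As $r\geq8r_0$ on $I'$, (\ref{p1}) follows. The rest of (\ref{p2}) follows from Lemma \ref{laminate}, because $\vr'$ and $\vB'$ have averages $\vr$ and $\vB$, and $J\leq1+o(1)$.
\end{pf}

\subsection{Vanishing artificial stress}\label{limit}

We now prove Theorem \ref{main}. Starting from a subsolution $(U_1,\sR_1)$, apply Lemma \ref{step} successively with intervals $I_k\subset I_k'$ and tolerances $\iota_k$, $k\geq1$. This gives subsolutions $(U_{k+1},\sR_{k+1})$. We take $\sum\iota_k$ as small as we please, and $\iota_k\leq2^{-k-1}\inf_{I_k'\times\Om}\min(\vr_1,\vt_1)$, so that $\vr_k\geq\vr_1/2$ and $\vt_k\geq\vt_1/2$.

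In both applications below, the sets $I_k'\setminus I_k$ are pairwise disjoint. By (\ref{p1}) we then have
\begin{equation}\label{geo}
r_k(t)\leq2\big(\tfrac{399}{400}\big)^{j}r_1(t),\qquad j=\#\{i<k:\ t\in I_i\},
\end{equation}
\begin{equation}\label{sum}
\sum_k\big(\|\vr_{k+1}-\vr_k\|_\gamma+\|\vB_{k+1}-\vB_k\|_2\big)(t)\leq C_\gamma\big(r_1(t)^{1/\gamma}+r_1(t)^{1/2}\big).
\end{equation}

Suppose that on some time interval $U_k\to U$ locally uniformly in $\mathcal X$, and that $r_k\to0$. Then
\[
\vr\vu\otimes\vu,\quad\bT,\quad\vB\otimes\vu,\quad\vr e,\quad\vr s,\quad\vr s\vu,\quad\f{\mathbf q}{\vt},\quad\f{\bS(\nabla\vu):\nabla\vu}\vt,\quad\f{\kappa|\nabla\vt|^2}{\vt^2}
\]
converge in $L^1(\Om)$, locally uniformly in time, while $\|\sR_k\|_1\leq r_k\leq2r_1$. We may therefore pass to the limit in (\ref{m1}), (\ref{m4}), (\ref{subs}) and (\ref{ent}), dropping $h_\alpha>0$ in the latter. On that interval, $U$ satisfies the mass, momentum and induction equations, the identity $\cE(U)=\cE_0$, and the entropy inequality with the factor $\alpha$.

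\subsubsection{The initial interval}

Start from the subsolution of Lemma \ref{start}, and take
\[
I_k=[2^{-k}\tau,\ \tau+2^{-k}\tau],\qquad I_k'=(2^{-k-1}\tau,\ \tau+2^{1-k}\tau).
\]
Fix $t'>0$. A time $t\geq t'$ in $I_k'$ belongs to all but boundedly many of $I_1,\dots,I_{k-1}$. By (\ref{p1}) and (\ref{geo}), the increments of $(\vr_k,\vB_k)$ decay geometrically, uniformly for $t\geq t'$. Near $t=0$ the whole sum (\ref{sum}) is small, because $r_1(t)\to0$. Hence $U_k$ converges in $\mathcal X$, uniformly on $[0,\infty)$, to a continuous $\overline U$ with $\overline U(0)=U_0$.

On $(0,\tau]$ we have $r_k\to0$, so $\overline U$ has the properties (i) and (ii) there. Property (iii) follows from (\ref{sum}) if $\ep'$ and $\sum\iota_k$ are small. Each compact subset of $(\tau,\infty)$ is affected by only finitely many steps. Thus $\overline U$, with the limiting stress, is a subsolution on $(\tau,\infty)$. By (\ref{geo}) its total trace $\overline r(t)$ tends to zero as $t\downarrow\tau$.

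\subsubsection{The interval $(\tau,\infty)$}

Start again, now from the subsolution $\overline U$ on $(\tau,\infty)$. Take $I_k=[\tau+2^{-k},\tau+2^k]$, and let $I_k'$ be the interior of $I_{k+1}$. By the same argument the sequence converges in $\mathcal X$, locally uniformly on $[\tau,\infty)$, and $r_k\to0$. The limit $U$ satisfies $U(\tau)=\overline U(\tau)$. As $\alpha=1$ on $[\tau,\infty)$, joining it to $\overline U|_{[0,\tau]}$ gives a function with the properties (i)--(iii).

Finally, fix $t>\tau$ and let $\sum\iota_k\to0$ in this second iteration. By (\ref{p2}), the corresponding values $U(t)$ converge to $\overline U(t)$ in the sense of distributions. None of them equals $\overline U(t)$, since
\[
\cE(U(t))=\cE_0>\cE_0-C_*\overline r(t)=\cE(\overline U(t)).
\]
So infinitely many of them are distinct. This completes the proof of Theorem \ref{main}. \hfill$\Box$

\section{Concluding remarks}\label{concl}

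\begin{itemize}
\item The factor $1-\ep$ is used only in Lemma \ref{start}, to create a positive amount of energy from which the layers are built. Any positive amount suffices for all later times. It remains open whether every finite energy datum has a solution in the sense of Definition \ref{def}. We also do not claim that our solutions are limits of solutions with vanishing resistivity.
\item Compared with \cite{LS2}, we work on the torus, with constant viscosities, and with $\beta\geq4$ instead of $\beta=3$. The last two conditions enter through Lemma \ref{approx}. The condition $\gamma>\f32$, which includes $\gamma=\f53$, is used only in (\ref{small}). The field must be non-zero almost everywhere because it confines the layers.
\item Lemma \ref{F0} relies on two-dimensional logarithmic inequalities. We have not proved an analogue of Theorem \ref{main} in three dimensions.
\end{itemize}

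\section{Appendix}

\subsection{Monotone vector fields}

\begin{Lemma}\label{mono}
Let $\vph\in\mathcal M$, and let $\vph_N$ be its convolution with the product Fej\'er kernel of degree $N$. Then $\vph_N\in\mathcal M\cap V_N$ and, with an absolute constant $C$,
\[
\|\curl\vph\|_2\leq2,\qquad\|\vph\|_\infty\leq C,\qquad\|\vph-\vph_N\|_2\leq CN^{-1/4}.
\]
\end{Lemma}

\begin{pf}
The kernel is a probability density, which gives the first claim. Next,
\[
1=\int\det(\bI+\nabla\vph)=\int\det(\bI+\bD\vph)+\f14\int|\curl\vph|^2,
\]
and the first integrand on the right is non-negative.

By monotonicity and periodicity, $(\vph(x)-\vph(y))\cdot(x-y+k)\geq-|x-y+k|^2$ for $k\in\mathbb Z^2$. For $x,y\in[0,1]^2$ and $k=(\pm3,0),(0,\pm3)$, the convex hull of the four vectors $x-y+k$ contains a fixed disc about the origin. This bounds the oscillation of $\vph$.

Finally, $\Div\vph\geq-2$ gives $\|\Div\vph\|_1\leq4$. For $|y|\leq1$ let $\vv=\vph(\cdot+y)-\vph$ and $f=\Delta^{-1}\Div\vv$. Then $\|f\|_{C^{1/2}}\leq C\|\vv\|_4\leq C$, and
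\[
\|\nabla f\|_2^2=-\int\Div\vph\,\big(f(\cdot-y)-f\big)\leq C|y|^{1/2},\qquad\|\vv-\nabla f\|_2\leq C|y|\,\|\curl\vph\|_2 .
\]
So $\|\vv\|_2\leq C|y|^{1/4}$. Integrating against the kernel gives the last bound.
\end{pf}

\subsection{Positive stresses}\label{appdual}

For $\mathbf f$ with zero mean, let $\mathcal R\mathbf f=2\bD\vv-\Div\vv\,\bI$, where $\vv=\Delta^{-1}\mathbf f$. Then $\mathcal R\mathbf f$ is symmetric, $\Div\mathcal R\mathbf f=\mathbf f$, and $\mathcal R$ is compact from $L^\infty$ to $C$. The next lemma is a smooth periodic version of the duality in \cite{CW}.

\begin{Lemma}\label{dual}
Let $\vF(t,x)$ and $r(t)$ be smooth for $t$ in an open interval, with $\int\vF=0$ and $\gn(\vF)<r$. Then there is a smooth symmetric $\sR>0$ with $\vF+\Div\sR=0$ and $\int\tr\sR=r$.
\end{Lemma}

\begin{pf}
Fix $t$. For a continuous symmetric matrix field $\mathbb E$, let $k(\mathbb E)$ be the least $k\geq0$ with $\mathbb E\geq-k\bI$. The linear functional $\bD\vph\mapsto-\int\vF\cdot\vph$ is dominated by the sublinear functional $\gn(\vF)k(\cdot)$. By the Hahn--Banach and Riesz theorems, it has a dominated extension $\mathbb E\mapsto-\int\mathbb E:{\rm d}\tilde\sR$, where $\tilde\sR$ is a matrix-valued measure. Taking $\mathbb E\geq0$ and $\mathbb E=-\bI$ shows that $\tilde\sR\geq0$ and $\tr\tilde\sR(\Om)\leq\gn(\vF)$. Also $\vF+\Div\tilde\sR=0$.

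Mollify $\tilde\sR$, correct the resulting small error in the equation by $\mathcal R$, and add a small multiple of $\bI$. This gives a smooth positive definite solution with total trace less than $r(t)$. After another correction by $\mathcal R$, it serves for all nearby times. Glue these local solutions by a partition of unity in time, and add $\f12(r-\int\tr\sR)\bI$.
\end{pf}

\subsection{Logarithmic inequalities}

We use the following inequalities on $\Om$:
\begin{gather}
\|f\|_\infty\leq C(1+\|f\|_{H^1})\log^{1/2}\big(\ee+\|f\|_{W^{1,4}}\big),\label{log1}\\
\int|f|\,v^2\leq C\|f\|_{H^1}\|v\|_2^2\log^{1/2}\big(\ee+\|v\|_4\big)\qquad(v\geq1),\label{log2}\\
\|\vw\|_\infty\leq C(\log N)^{1/2}\|\vw\|_{H^1}\qquad(\vw\in V_N,\ N\geq2).\label{log3}
\end{gather}
The first is due to Brezis and Wainger \cite{BW}. For the second, combine H\"older's inequality with $\|f\|_q\leq C\sqrt q\|f\|_{H^1}$ to get the bound $C\sqrt q\|f\|_{H^1}\|v\|_2^{2-4/q}\|v\|_4^{4/q}$, and take $q=2\log(\ee+\|v\|_4)$. The third is the Cauchy--Schwarz inequality for the Fourier coefficients.

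\end{document}
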